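\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\cleq}{\preccurlyeq}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbf M}
\newcommand{\bt}{\tilde\beta}
\newcommand{\ka}{\kappa}
\newcommand{\pa}{\partial}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title{Determining the twist in an optical fiber\\ from a slow pulse or from a single trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rakesh, Tang and Lacey recovered the twist of a birefringent fiber from the two reflected traces of a pulse sent along the fast channel. They asked whether the slow channel can be used instead, in spite of precursor waves, and whether one trace is enough. We prove that the response to a slow pulse, over a finite time, determines every compactly supported square integrable twist. For smooth twists which are not flat at the entrance, we prove Lipschitz stability with a finite loss of derivatives, and no condition at the far end is needed. For a finite fiber whose smooth twist has no zero of infinite order, we show that any one trace determines the twist, up to an unavoidable sign for the unconverted traces. None of these results requires the twist to be small.
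\end{abstract}

\section{Introduction}

A pulse sent along the slow channel of a twisted birefringent fiber is preceded by a weaker wave in the fast channel. We show that the echo of such a pulse still determines the twist, and that for a fiber of finite length one component of the echo is usually enough.

We use the model of Rakesh, Tang and Lacey \cite{RTL}. The fiber occupies $z\ge0$, its channels have speeds $1$ and $c$ with $0<c<1$, and its twist is a real function $\beta(z)$. The components $M_2,M_4$ of the signal $\M$ move to the right in the fast and the slow channel, and $M_1,M_3$ move to the left. A pulse with polarization $(u_1,u_2)\ne(0,0)$ generates the solution of
\begin{subequations}\label{ibvp}
\begin{align}
\M_t&=A\M_z+\beta B\M,\qquad z\ge0,\ t\in\R,\\
M_2(0,t)&=u_1\delta(t),\quad M_4(0,t)=u_2\delta(t),\\
\M(z,t)&=0,\qquad t<0,
\end{align}
\end{subequations}
where $A=\diag(1,-1,c,-c)$ and
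\[
B=\frac12\begin{bmatrix}0&0&-1-c&-1+c\\0&0&1-c&1+c\\1+c&-1+c&0&0\\1-c&-1-c&0&0\end{bmatrix}.
\]
The response consists of the two traces $M_1(0,\cdot)$, $M_3(0,\cdot)$, and
\[
\begin{bmatrix}M_1(0,t)\\ \sqrt c\,M_3(0,t)\end{bmatrix}
=-R(t)\begin{bmatrix}u_1\\ \sqrt c\,u_2\end{bmatrix},\qquad
R=\begin{bmatrix}r_{11}&r_{12}\\ r_{12}&r_{22}\end{bmatrix}.
\]
We construct the reflection matrix $R$ for square integrable twists in section \ref{sec:identity}. The fast source $(1,0)$ gives its first column and the slow source $(0,1)$ its second. The values of $R$ on $[0,2Z]$ depend only on the values of $\beta$ on $[0,Z]$. Throughout,
\[
s=\frac1c,\qquad \mu=\frac{1+c}{2\sqrt c},\qquad \nu=\frac{1-c}{2\sqrt c},\qquad Y=\frac{2Z}{1+s}.
\]

It is shown in \cite{RTL} that $r_{11},r_{12}$ on $[0,2Z]$ determine $\beta$ stably on $[0,Y]$. Two questions are left open there: whether the slow source determines $\beta$, and whether $r_{12}$ alone does.

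The linearization at $\beta=0$ suggests that both answers are yes, since it gives
\[
r_{11}=r_{22}=0,\qquad r_{12}(t)=\frac{\nu}{1+s}\,\beta\Big(\frac t{1+s}\Big).
\]
The difficulty is in the cubic terms. A wave can travel down and back at the fast speed and change channel only near $z=0$. So $r_{12}(t)$ depends on $\beta$ to the depth $t/2$, beyond the point $t/(1+s)$ seen by the linear term. The equation for $\beta$ therefore has an advanced argument. Such equations may have nonzero solutions vanishing to infinite order at the origin, as $y'(t)=y(2t)$ does \cite{KM}. With the fast source, the advanced term can be removed because $r_{11}$ is known. With the slow source, $r_{11}$ is exactly the missing entry.

We write $x\cleq y$ if $x\le Cy$ for a constant $C$, and a tilde marks the objects belonging to a second twist $\bt$. A smooth function is \emph{flat} at a point if it vanishes there to infinite order. We use the same letter for a function of $t$ and for its Laplace transform, a function of $\ka$, and we define
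\[
\ord\varphi=-\limsup_{\ka\to+\infty}\frac{\log|\varphi(\ka)|}{\ka}.
\]
For the transform of a function $\varphi(t)$, this is the time at which $\varphi(t)$ begins. The order of a matrix is the least order of its entries.

Our first result says that, in a finite fiber, the missing entry is contained in the analytic continuation of the other two.

\begin{theorem}[Reflection identity]\label{thm:identity}
Suppose $\beta\in L^2$ and the convex hull of $\supp\beta$ is $[0,L]$, $L>0$. Then $R(\ka)$ is meromorphic in the plane, $\ord r_{12}=\ord\det R=0$, and
\begin{equation}\label{identity}
\ord\big(R(-\ka)-R(\ka)^{-1}\big)\ge2L .
\end{equation}
In particular,
\begin{equation}\label{missing}
\ord\Big(r_{11}(\ka)+r_{12}(\ka)\frac{r_{22}(-\ka)}{r_{12}(-\ka)}\Big)\ge2L .
\end{equation}
\end{theorem}

This leads to our main result, which settles the first question for every finite fiber.

\begin{theorem}[Uniqueness for every polarization]\label{thm:unique}
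Suppose $\beta,\bt\in L^2$ are supported in $[0,L]$ and $T>4(1+s)L$. If their responses to the slow source agree on $[0,T]$, then $\beta=\bt$. The same holds for the source with any other polarization $(u_1,u_2)\neq(0,0)$.
\end{theorem}

Nothing is assumed about the size, the sign or the zeros of the twists. By Titchmarsh's convolution theorem, $\delta(t)$ may be replaced by any known waveform whose support begins at $t=0$.

If the twist is not flat at the entrance, the far end is not needed. The slow source then reaches the same depth, in the same time, as the fast source does in \cite{RTL}.

\begin{theorem}[Stability for the slow source]\label{thm:stab}
Let $m\ge0$ be an integer, $K>0$, and $\mathcal B$ a bounded subset of $C^\infty[0,Z]$ on which $\beta^{(j)}(0)=0$ for $j<m$ and $\beta^{(m)}(0)\ge1/K$. There is an integer $N$ such that, for all $\beta,\bt\in\mathcal B$,
\[
\max_{[0,Y]}|\beta-\bt|\cleq\|r_{12}-\tilde r_{12}\|_{C^N[0,2Z]}+\|r_{22}-\tilde r_{22}\|_{C^N[0,2Z]},
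\]
with $N$ and the constant determined by $c,Z,\mathcal B$. Further, if $\beta,\bt\in C^\infty[0,Z]$ have the same response to the slow source on $[0,2Z]$ and $\beta$ is not flat at $0$, then $\beta=\bt$ on $[0,Y]$.
\end{theorem}

Our last result answers the second question for finite fibers with a nowhere flat twist. This class contains an open dense subset of $C^\infty[0,L]$.

\begin{theorem}[One trace]\label{thm:trace}
Suppose $\beta,\bt\in C^\infty[0,L]$ are extended by zero, $\beta$ is flat at no point of $[0,L)$, and $T>4(1+s)L$. If $r_{12}=\tilde r_{12}$ on $[0,T]$, then $\bt=\beta$. If $r_{11}=\tilde r_{11}$ on $[0,T]$, or if $r_{22}=\tilde r_{22}$ on $[0,T]$, then $\bt=\pm\beta$.
\end{theorem}

The sign cannot be recovered from $r_{11}$ or $r_{22}$, because replacing $\beta$ by $-\beta$ only changes the sign of $r_{12}$. We do not know whether the uniqueness in Theorem \ref{thm:stab}, or Theorem \ref{thm:trace}, extends to twists with flat points. Theorems \ref{thm:unique} and \ref{thm:trace} use analytic continuation; we claim no stability for them, nor that the time $4(1+s)L$ is optimal.

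Much of the theory of inverse problems with two speeds goes back to Belishev, Blagovestchenskii and Ivanov \cite{BBI}. They found the inputs which produce no precursor, described by a function $l$, and they recovered the coefficients from $l$ and the response matrix. The data were characterized in \cite{BI02}, \cite{BP}. When part of the coefficients is known, $l$ need not be given: see \cite{BI03} for a local result, \cite{MNS} for uniqueness, and Rakesh and Sacks \cite{RS} for stability. Layer stripping with several speeds is studied in \cite{WS}. All these works use the full response matrix, while \cite{RTL} uses its fast column. We know of no earlier uniqueness result for the slow source alone.

We borrow the slow waves from \cite{BBI}, and from \cite{RS} the idea of pairing the fast and slow waves of two media. The integral equations in subsection \ref{sub:orders} are the usual ones for first order systems \cite{BC}. Comparing exponential orders is the method of local Borg--Marchenko theorems \cite{GS}. The link between the support of a potential and the growth of its continued scattering data is familiar from the theory of resonances \cite{Zw}. What we add is the exact order of $\det R$ for an arbitrary twist, the use of (\ref{identity}) to supply missing data, and the commutator argument in subsection \ref{sub:local}.

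\section{Proof of Theorem \ref{thm:identity}}\label{sec:identity}

All functions whose orders we take are quotients of bounded analytic functions in some right half plane. We use the following standard consequences of the canonical factorization; $-\ord$ is the mean type of \cite[Chapter 1]{dB}.
\begin{itemize}
\item The order of a nonzero function is finite, $\ord(\varphi\psi)=\ord\varphi+\ord\psi$, and $\ord(\varphi+\psi)\ge\min(\ord\varphi,\ord\psi)$.
\item If $\varphi$ is in the Hardy class $H^p$ of a right half plane and $\ord\varphi\ge T\ge0$, then $e^{T\ka}\varphi\in H^p$. Hence, for $p=1,2$, $\ord\varphi$ is the rate of exponential decay, as $\sigma\to\infty$, of the $L^p$ norm of $\varphi$ on the line $\re\ka=\sigma$.
\end{itemize}
We put $\|\varphi\|_\sigma^2=\frac1{2\pi}\int|\varphi(\sigma+i\omega)|^2\,d\omega$.

Let $U=(a,b)=(a_1,a_2,b_1,b_2)$ be the Laplace transform of $(M_2,\sqrt cM_4,-M_1,-\sqrt cM_3)$. Then (\ref{ibvp}) gives
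\begin{equation}\label{ode}
a'=-\ka Sa+\beta(\mu Ja-\nu Pb),\qquad b'=\ka Sb+\beta(\mu Jb-\nu Pa),
\end{equation}
where
\[
S=\begin{bmatrix}1&0\\0&s\end{bmatrix},\qquad J=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad P=\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
We abbreviate this to $U'=-\ka\diag(\lambda_i)U+\beta\Gamma U$, with $(\lambda_i)=(1,s,-1,-s)$. The diagonal of $\Gamma$ is zero.

Let $\beta\in L^2$ have compact support. Call a solution \emph{outgoing} if $b=0$ to the right of $\supp\beta$. Causal solutions of (\ref{ibvp}) have outgoing transforms, so $R(\ka)$ is defined by $b(0)=Ra(0)$ for outgoing solutions.

Let $U,\tilde U$ be solutions for $\beta,\bt$, and put $f=\beta-\bt$, $D=R-\tilde R$. Differentiation gives
\begin{gather}
(a^T\tilde b-b^T\tilde a)'=f\,\Theta(U,\tilde U),\label{wronsk}\\
\Theta(U,\tilde U)=\nu(a^TP\tilde a-b^TP\tilde b)+\mu(b^TJ\tilde a-a^TJ\tilde b).\nonumber
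\end{gather}
Taking $\bt=\beta$ shows that $R$ is symmetric. For outgoing solutions it follows that
\begin{equation}\label{pair}
a(0)^TD\,\tilde a(0)=\int_0^\infty f\,\Theta(U,\tilde U)\,dz .
\end{equation}
We apply this to the fast and slow waves of the next lemma.

\begin{lemma}[Exact orders]\label{lem:orders}
Let $\beta,\bt\in L^2$ have compact support. For large $\re\ka$ there are outgoing solutions $U^j=e^{-\lambda_j\ka z}V^j$, $j=1,2$, with $V^j\to e_j$ uniformly as $\re\ka\to\infty$, whose values $a(0)$ are the columns of
\[
W=\begin{bmatrix}1&l\\0&1\end{bmatrix}.
\]
The function $l$ and the entries of $R$ are bounded and in $H^2$ in a right half plane. Put $Q=W^TD\tilde W$.
\begin{enumerate}
\item[(a)] If $f\ne0$ and $z_0=\min\supp f$, then
\[
\ord Q_{11}\ge2z_0,\quad \ord Q_{12}=\ord Q_{21}=(1+s)z_0,\quad \ord Q_{22}\ge2sz_0,
\]
and $\|Q_{22}\|_\sigma=o(\|Q_{12}\|_\sigma)$ as $\sigma\to\infty$.
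\item[(b)] If $\min\supp\beta=0$, then $\ord l=\ord\det R=0$.
\end{enumerate}
\end{lemma}

The lemma is proved in subsection \ref{sub:orders}. Part (a) gives $\ord D\ge2z_0$, which is the finite speed of propagation. With $\bt=0$ it also gives
\begin{equation}\label{ord12}
\ord r_{12}=(1+s)\min\supp\beta .
\end{equation}

Now let $\beta$ be as in Theorem \ref{thm:identity}, and write $\varphi^\#(\ka)=\varphi(-\ka)$. Let $(F,G)$ be the value at $z=0$ of the matrix solution with $(a,b)=(I,0)$ at $z=L$. The entries of $F,G$ are entire and $O(e^{sL|\re\ka|})$, and $R=GF^{-1}$. Since $F^{-1}=a(L)a(0)^{-1}$ for any basis of outgoing solutions, the basis $U^1,U^2$ shows that
\begin{equation}\label{ordF}
\ord F^{-1}\ge L,\qquad \ord\det F=-(1+s)L .
\end{equation}

The system (\ref{ode}) is unchanged if we exchange $a$ with $b$ and $\ka$ with $-\ka$. So the solution equal to $(0,I)$ at $z=L$ has the value $(G^\#,F^\#)$ at $z=0$. Applying (\ref{wronsk}) to these two solutions gives
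\begin{equation}\label{unit}
F^TF^\#-G^TG^\#=I .
\end{equation}

Next we view the fiber from its far end. If $(a,b)$ solves (\ref{ode}), then $(b,a)(L-z)$ solves it for the twist $-\beta(L-z)$, and is outgoing exactly when $a(0)=0$. In that case $Fa(L)+G^\#b(L)=0$. So the reflection matrix of the reversed fiber is
\[
\check R=-F^{-1}G^\# .
\]
The support of the reversed twist begins at $0$. By Lemma \ref{lem:orders}(b), $\ord\det\check R=0$, and hence $\ord\check R^{-1}\ge0$. Multiply (\ref{unit}) by $F^{-T}$ on the left and by $(G^\#)^{-1}$ on the right. As $R$ is symmetric, we obtain
\[
(R^\#)^{-1}=R+X,\qquad X=F^{-T}(G^\#)^{-1}=-F^{-T}\check R^{-1}F^{-1},
\]
and $\ord X\ge2L$ by (\ref{ordF}).

Lemma \ref{lem:orders}(b), now at the near end, gives $\ord\det R=0$. Therefore $\ord\det(R+X)=0$ too, and
\[
R^\#-R^{-1}=-(R+X)^{-1}XR^{-1}
\]
has order at least $2L$. This is (\ref{identity}). By (\ref{ord12}), $\ord r_{12}=0$, and then (\ref{identity}) gives $\ord r_{12}^\#=0$. The $(2,1)$ entry of $R^\#R$ is $r_{12}^\#r_{11}+r_{22}^\#r_{12}$ and has order at least $2L$. Dividing by $r_{12}^\#$ gives (\ref{missing}). \qed

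\subsection{Proof of Lemma \ref{lem:orders}}\label{sub:orders}

Fix $j\in\{1,2\}$ and $\sigma=\re\ka$. We obtain $V=V^j$ from the integral equations
\begin{subequations}\label{inteq}
\begin{align}
V_i(z)&=\delta_{ij}+\int_0^ze^{-(\lambda_i-\lambda_j)\ka(z-y)}\beta\,(\Gamma V)_i\,dy,&&\lambda_i\ge\lambda_j,\\
V_i(z)&=-\int_z^\infty e^{-(\lambda_j-\lambda_i)\ka(y-z)}\beta\,(\Gamma V)_i\,dy,&&\lambda_i<\lambda_j .
\end{align}
\end{subequations}
Put $\epsilon=\min(s-1,2)$ and
\[
\eta=\sup_z\big\|(|\beta|+|\bt|)(y)\,e^{-\epsilon\sigma|y-z|}\big\|_{L^2(dy)} .
\]
Then $\eta\to0$ as $\sigma\to\infty$. We measure $V-e_j$ in the norm $\sup_z\big(\sup_\omega|\cdot|+\|\cdot\|_\sigma\big)$.

The first iterate has zero $j$th component. Its other components are Laplace transforms of pieces of $\beta$, and are $O(\eta)$ by the Cauchy--Schwarz and Plancherel theorems. The integral operator in (\ref{inteq}) is bounded, its components with $i\ne j$ have norm $O(\eta)$, and its $j$th component does not involve $V_j$. So its square has norm $O(\eta)$. For large $\sigma$ the Neumann series converges, its sum is analytic in $\ka$, and
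\begin{equation}\label{Vest}
\sup_z\big(\sup_\omega|V^j-e_j|+\|V^j-e_j\|_\sigma\big)\cleq\eta .
\end{equation}
The solutions $U^j$ are outgoing and have the stated inputs, with $l=V^2_1(0)$. The assertion about $H^2$ follows from (\ref{Vest}).

For $h\in L^2$ with compact support, let $\hat h$ be its Laplace transform in $z$ and $n_\lambda(h)=\|he^{-\lambda\sigma z}\|_{L^2}$. Then
\[
\|\hat h(\lambda\ka)\|_\sigma=\lambda^{-1/2}n_\lambda(h),\qquad \int|h|e^{-\lambda\sigma z}\,dz\cleq n_\lambda(h),
\]
and $n_\lambda(h)$ decays at the exponential rate $\lambda\min\supp h$.

By (\ref{pair}),
\[
Q_{ij}=\int f\,e^{-(\lambda_i+\lambda_j)\ka z}\,\Theta(V^i,\tilde V^j)\,dz .
\]
Since $\Theta(e_1,e_2)=\Theta(e_2,e_1)=\nu$ and $\Theta(e_j,e_j)=0$, Minkowski's inequality and (\ref{Vest}) give
\begin{subequations}\label{Qest}
\begin{gather}
\|Q_{12}-\nu\hat f((1+s)\ka)\|_\sigma+\|Q_{21}-\nu\hat f((1+s)\ka)\|_\sigma\cleq\eta\,n_{1+s}(f),\label{Qoff}\\
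\|Q_{11}\|_\sigma\cleq\eta\,n_2(f),\qquad\|Q_{22}\|_\sigma\cleq\eta\,n_{2s}(f).\label{Qdiag}
\end{gather}
\end{subequations}
As $n_{2s}(f)\le n_{1+s}(f)$, this proves (a).

For (b), write $n_\lambda=n_\lambda(\beta)$. The same argument, applied to (\ref{inteq}) with $j=2$ and $i=1,3$, gives
\begin{gather}
\|l+\mu\hat\beta((s-1)\ka)\|_\sigma\cleq\eta\,n_{s-1},\nonumber\\
\|V^2_1(z)\|_\sigma\cleq e^{(s-1)\sigma z}n_{s-1},\qquad\|V^2_3(z)\|_\sigma\cleq e^{(s+1)\sigma z}n_{s+1}.\label{V2}
\end{gather}
The first estimate shows that $\ord l=0$. Now take $\bt=0$, so that $\det Q=\det R$ and
\[
Q_{22}=\int\beta\,e^{-2s\ka z}(\nu V^2_1+\mu V^2_3)\,dz .
\]
From (\ref{V2}), $\|Q_{22}\|_\sigma\cleq n_{s-1}n_{s+1}$. Because $2+(s-1)=s+1$, H\"older's inequality gives $n_2n_{s-1}\le\|\beta\|_{L^2}\,n_{s+1}$. Hence, by (\ref{Qdiag}),
\[
\|Q_{11}\|_\sigma\|Q_{22}\|_\sigma\cleq\eta\,n_{s+1}^2 .
\]
Together with (\ref{Qoff}), this yields
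\[
\frac1{2\pi}\int|\det R(\sigma+i\omega)|\,d\omega\ge\Big(\frac{\nu^2}{1+s}-C\eta\Big)n_{s+1}^2 .
\]
The right side decays more slowly than any exponential, and $\det R\in H^1$. So $\ord\det R=0$. \qed

\section{Proof of Theorem \ref{thm:unique}}

We first pass from a finite time to all times.

\begin{lemma}\label{lem:time}
Suppose $\beta,\bt\in L^2$ are supported in $[0,L]$. If a constant linear combination $\varphi$ of the entries of $D$ has order greater than $4(1+s)L$, then $\varphi=0$.
\end{lemma}

\begin{proof}
Define $F,G$ as in section \ref{sec:identity}; (\ref{ordF}) needs only $\supp\beta\subset[0,L]$. The function $\det F$ and the entries of $R\det F$ are, up to sign, $2\times2$ minors of the $4\times2$ matrix with blocks $F,G$. The minors of a pair of solutions of (\ref{ode}) satisfy a linear system whose $\ka$-dependent part is diagonal, with entries $-(\lambda_i+\lambda_j)\ka$, $i\ne j$. By Gronwall's inequality they are $O(e^{(1+s)L|\re\ka|})$.

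Put $\tau=2(1+s)L$. Then $\psi=\varphi\det F\det\tilde F$ is entire and $O(e^{\tau|\re\ka|})$, and $\ord\psi>\tau$ by (\ref{ordF}). So $e^{\tau\ka}\psi$ is bounded in both half planes and tends to zero along the positive axis. By Liouville's theorem, $\psi=0$.
\end{proof}

Suppose now that the responses agree on $[0,T]$ but $f=\beta-\bt\ne0$. By Lemma \ref{lem:time}, $Du=0$ identically, where $u=(u_1,\sqrt c\,u_2)^T$.

If $u_1\ne0$, we may take $u=(1,\gamma)^T=W(1-l\gamma,\gamma)^T$. Then
\[
0=u^TD\tilde We_2=(1-l\gamma)Q_{12}+\gamma Q_{22}.
\]
Since $l\to0$ uniformly as $\re\ka\to\infty$, this contradicts Lemma \ref{lem:orders}(a).

For the slow source, $D_{12}=D_{22}=0$. By (\ref{ord12}), neither twist is zero and their supports begin at the same point $z_1$. Translating both twists by $-z_1$ multiplies $r_{ij}$ and $\tilde r_{ij}$ by $e^{(\lambda_i+\lambda_j)\ka z_1}$, so we may assume $z_1=0$. From $Q=W^TD\tilde W$ we have
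\begin{equation}\label{slow}
Q_{12}=\tilde l\,D_{11},\qquad Q_{22}=l\,Q_{12}.
\end{equation}
Let $z_0=\min\supp f$. As $\ord l=0$, the second equation and Lemma \ref{lem:orders}(a) give
\[
(1+s)z_0=\ord Q_{12}=\ord Q_{22}\ge2sz_0 .
\]
Since $s>1$, this forces $z_0=0$.

On the other hand, $r_{12}=\tilde r_{12}$ and $r_{22}=\tilde r_{22}$ as meromorphic functions in the plane. Applying (\ref{missing}) to both twists gives $\ord D_{11}>0$. The first equation in (\ref{slow}) then gives $(1+s)z_0=\ord Q_{12}>0$, a contradiction. \qed

\section{Proof of Theorem \ref{thm:stab}}

For smooth twists the two equations (\ref{slow}) become Volterra equations, one with an advanced and one with a retarded argument. We will show that their commutator has no flat solutions. In this section a flat function is a smooth function on $[0,\infty)$ which is flat at $0$. The derivative $\pa$ is invertible on such functions.

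\subsection{A class of Volterra operators}

A Volterra operator will mean an operator $\N g(t)=\int_0^tk(t,t')g(t')\,dt'$ with $k$ smooth on $0\le t'\le t$. For integers $n$ and $d\ge0$, let $\V^n_d$ be the set of operators
\[
\K=(p(t)+\N)\,\pa^{-n}
\]
on flat functions, where $p$ is smooth, $p(t)=\gamma t^d+O(t^{d+1})$, and $k=O(t^{d-1})$ near the origin. We call $\gamma$ the \emph{leading constant} of $\K$. Put $\T_\rho g(t)=g(\rho t)$.

The operators $\pa(p+\N)\pa^{-1}-p$ and $\pa^{-1}(p+\N)\pa-p$ are Volterra operators, with the kernels
\[
p'(t)+k(t,t)+\int_{t'}^tk_t(t,y)\,dy,\qquad -p'(t')+k(t',t')-\int_{t'}^tk_{t'}(y,t')\,dy .
\]
Both are $O(t^{d-1})$. So conjugation by $\pa^{\pm1}$ preserves $\V^0_d$ and the function $p$. This gives the first of the following rules; the others follow from a change of variables or an integration by parts.
\begin{enumerate}
\item[(i)] $\V^n_d\,\V^{n'}_{d'}\subset\V^{n+n'}_{d+d'}$, and leading constants multiply.
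\item[(ii)] If $\K\in\V^n_d$ has leading constant $\gamma$, then $\T_\rho\K\T_\rho^{-1}\in\V^n_d$ has leading constant $\rho^{n+d}\gamma$.
\item[(iii)] A Volterra operator with kernel $k=O(t^d)$ is in $\V^1_d$, with $p(t)=k(t,t)$. Also $\V^{n+1}_{d-1}\subset\V^n_d$ for $d\geq1$.
\end{enumerate}
Recall also that, for a constant $\gamma\ne0$, the operator $\gamma+\N$ has an inverse of the same form.

\begin{lemma}[Flat solutions]\label{lem:flat}
Let $\K=\K_0+\sum_i\K_i\T_{\theta_i}$ be a finite sum, with $0<\theta_i<1$ and $\K_0,\K_i\in\V^n_d$, $n\ge0$. Suppose the leading constant of $\K_0$ is not zero. If $t_0>0$ is small enough, then for every $q$ there is an $N$ such that
\[
\|g\|_{C^q[0,t_0]}\cleq\|\K g\|_{C^N[0,t_0]}\qquad\text{for all flat }g .
\]
The choices are uniform when the coefficients and kernels are bounded in $C^\infty$ and the leading constant of $\K_0$ stays away from zero.
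\end{lemma}

\begin{proof}
Take $t_0$ so that the coefficient $p$ of $\K_0$ satisfies $t^d\cleq|p(t)|$ on $[0,t_0]$. Put $v=g^{(q)}$ and $h=\pa^{n+q}\K g$. Conjugation by $\pa^{n+q}$ does not change $p$, so
\[
t^d|v(t)|\cleq|h(t)|+t^{d-1}\int_0^t|v|+t^d\sum_i|v(\theta_it)|,\qquad 0<t\le t_0 .
\]
The number $[v]_j=\sup_{0<t\le t_0}t^{-j}|v(t)|$ is finite for all $j$, because $v$ is flat. We obtain
\[
[v]_j\le C[h]_{j+d}+C\Big(\frac1{j+1}+\sum_i\theta_i^j\Big)[v]_j,
\]
with $C$ independent of $j$. For large $j$ the last term is absorbed on the left. Since $h$ is flat, $[h]_{j+d}\le\|h\|_{C^{j+d}[0,t_0]}$, and the lemma follows.
\end{proof}

\subsection{Progressing waves}

Let $\cS$ be the convolution algebra of distributions $\gamma_0\delta+\gamma$ with $\gamma\in C^\infty[0,\infty)$. The \emph{symbol} of such an element is the formal series $\gamma_0+\sum_q\gamma^{(q)}(0)\ka^{-q-1}$. We write $O(\ka^{-q})$ for an element whose symbol contains no power above $\ka^{-q}$. It equals $\ka^{-q}$ times an element of $\cS$, and convolution with it belongs to $\V^q_0$. If the coefficient of $\ka^{-q}$ is not zero, the second factor is invertible in $\cS$, and the inverse of the convolution belongs to $\V^{-q}_0$. Put $f_\lambda(t)=\lambda^{-1}f(t/\lambda)$.

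\begin{lemma}\label{lem:waves}
Let $\beta,\bt$ be restrictions to $z\ge0$ of functions in $C_c^\infty(\R)$. Then $R,\tilde R$ have entries in $\cS$. There are matrices $\alpha,\tilde\alpha=I+O(\ka^{-1})$ over $\cS$ such that $E=\alpha^TD\tilde\alpha$ is given by
\begin{equation}\label{E}
E_{ij}=\E_{ij}f_{\lambda_i+\lambda_j},
\end{equation}
where $\E_{11},\E_{22},\E_{12}-\nu,\E_{21}-\nu$ are Volterra operators. Further:
\begin{enumerate}
\item[(a)] If $\beta$ vanishes to exact order $m$ at $0$, the symbols of $\alpha_{12}$ and $\alpha_{21}$ begin with nonzero multiples of $\ka^{-m-1}$.
\item[(b)] If $\beta,\bt$ vanish to order at least $m$ at $z_0$, the kernel of $\E_{jj}$ vanishes to order at least $m$ at $t=t'=2\lambda_jz_0$. On the diagonal it equals $-(\beta+\bt)(t/2\lambda_j)/(2\lambda_j)$.
\end{enumerate}
All the kernels are bounded in $C^\infty$ when the twists are bounded in $C_c^\infty(\R)$.
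\end{lemma}

\begin{proof}
For $j=1,2$ we construct a solution of the time dependent form of (\ref{ode}), on all of $\R^2$, of the form
\[
\delta(t-\lambda_jz)e_j+\phi^j(z,t-\lambda_jz)H(t-\lambda_jz),
\]
where $H$ is the Heaviside function and $\phi^j$ is smooth on $\R\times[0,\infty)$. The symbol $V=e_j+O(\ka^{-1})$ of $\delta e_j+\phi^j(z,\cdot)$ must satisfy
\begin{equation}\label{transport}
\big(\pa_z+(\lambda_i-\lambda_j)\ka\big)V_i=\beta\,(\Gamma V)_i .
\end{equation}
For $i\ne j$ we invert the left side by a geometric series in $\pa_z/\ka$. For $i=j$ we integrate from $-\infty$ if $j=1$, and from $+\infty$ if $j=2$. This determines $V$ recursively.

Borel's lemma gives an approximate solution whose error is smooth and supported in $t\ge\lambda_jz$. We remove the error by solving a Cauchy problem, with increasing $t$ if $j=1$ and with decreasing $z$ if $j=2$. All speeds lie between $1/s$ and $1$, so in each case the correction is smooth and supported in $t\ge\lambda_jz$. The energy estimates for these Cauchy problems give the uniform bounds.

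To the right of $\supp\beta$, the left moving components are constant along their characteristics and vanish for $t<z$, so they are zero. Thus both solutions are outgoing. Let the columns of $\alpha$ be their inputs $a(0)$. Then $R\alpha$ has entries in $\cS$, and hence so has $R$. The identity (\ref{pair}) gives (\ref{E}), because $\Theta(e_1,e_2)=\Theta(e_2,e_1)=\nu$ and $\Theta(e_j,e_j)=0$.

Give $z-z_0$ and $\ka^{-1}$ the weight one. By (\ref{transport}), for $i\ne j$ the series $V_i$ has weight at least $m+1$, and its part of weight $m+1$ is that of
\[
\Gamma_{ij}\big(\pa_z+(\lambda_i-\lambda_j)\ka\big)^{-1}\beta .
\]
With $z=z_0=0$ this gives (a), since $\Gamma_{12}=-\Gamma_{21}=\mu$. Every term of $\Theta(V,\tilde V)$ contains a component with $i\neq j$, so $\Theta(V,\tilde V)$ has weight at least $m+1$. Its coefficient of $\ka^{-1}$ is
\[
-\mu\nu\Big(\frac1{s-1}\pm\frac1{s+1}\Big)(\beta+\bt),
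\]
with $+$ for $j=1$ and $-$ for $j=2$. Since $\mu\nu=(s^2-1)/4s$, this proves (b).
\end{proof}

\subsection{The estimate near the entrance}\label{sub:local}

Extend the twists in $\mathcal B$ to a bounded subset of $C_c^\infty(\R)$. This does not change the data on $[0,2Z]$. Let $\varepsilon_N$ be the right side of the estimate in Theorem \ref{thm:stab}, and put $\ell=\alpha_{12}/\alpha_{11}$. The vector $\alpha e_2-\ell\alpha e_1$ is a multiple of $e_2$, and likewise for $\tilde\alpha$. Therefore
\begin{equation}\label{two}
E_{12}-\tilde\ell E_{11}=d_1,\qquad E_{22}-\ell E_{12}=d_2,
\end{equation}
where $d_1,d_2$ are combinations of $D_{12},D_{22}$ with coefficients in $\cS$. In particular $\|d_i\|_{C^N[0,2Z]}\cleq\varepsilon_N$.

Differentiate the first equation $q$ times at $t=0$. The left side becomes $\nu(1+s)^{-q-1}f^{(q)}(0)$ plus a combination of lower derivatives of $f$ at $0$. By induction,
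\begin{equation}\label{jets}
|f^{(q)}(0)|\cleq\varepsilon_N,\qquad q\le N .
\end{equation}
By Borel's lemma, $f=f^0+f^1$ with $f^0$ flat and $\|f^1\|_{C^N}\cleq\varepsilon_N$. (If $\varepsilon_N=0$, then $f$ is flat and we take $f^1=0$.) Put
\[
g=\E_{12}f^0_{1+s},\qquad\rho=\frac{1+s}2>1,\qquad\theta=\frac{1+s}{2s}<1 .
\]
Then $f^0_2=\rho\T_\rho\E_{12}^{-1}g$ and $f^0_{2s}=\theta\T_\theta\E_{12}^{-1}g$. Move the terms containing $f^1$ to the right in (\ref{two}), and apply $\ell^{-1}$ to the second equation. We get
\begin{equation}\label{A12}
g=\A_1g+h_1,\qquad g=\A_2g+h_2,
\end{equation}
where
\[
\A_1=\rho\,\tilde\ell\,\E_{11}\T_\rho\E_{12}^{-1},\qquad\A_2=\theta\,\ell^{-1}\E_{22}\T_\theta\E_{12}^{-1}.
\]
The functions $h_1,h_2$ are flat, and their $C^{N-m-1}[0,2Z]$ norms are $\cleq\varepsilon_N$.

By Lemma \ref{lem:waves} and the rules (i)--(iii),
\[
\A_1=\K_1\T_\rho,\quad\K_1\in\V^{m+2}_m,\qquad\A_2=\K_2\T_\theta,\quad\K_2\in\V^{-m}_m .
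\]
The leading constants $\gamma_1,\gamma_2$ of $\K_1,\K_2$ stay away from zero, because $\beta^{(m)}(0)$ and $\bt^{(m)}(0)$ are at least $1/K$. By (ii), moving $\T_\rho$ past $\K_2$ does not change $\gamma_2$, whereas moving $\T_\theta$ past $\K_1$ multiplies $\gamma_1$ by $\theta^{2m+2}$. Hence
\[
\A_1\A_2-\A_2\A_1=\K\,\T_{\rho\theta},
\]
where $\K\in\V^2_{2m}$ has the leading constant $\gamma_1\gamma_2(1-\theta^{2m+2})\ne0$. From (\ref{A12}),
\[
\K\,\T_{\rho\theta}\,g=h_2-h_1+\A_2h_1-\A_1h_2 .
\]
Note that $\rho\theta>1$. By Lemma \ref{lem:flat} there is a $t_0\in(0,2Z/\rho]$ such that, for every $q$ and all sufficiently large $N$,
\begin{equation}\label{near}
\|g\|_{C^q[0,t_0]}\cleq\varepsilon_N .
\end{equation}

\subsection{The estimate on the whole interval}

The second equation in (\ref{A12}) is retarded and loses $m$ derivatives. So, for $t\le2Z$ and $q\le N-m-1$,
\[
\|g\|_{C^q[0,t]}\cleq\|g\|_{C^{q+m}[0,\theta t]}+\varepsilon_N .
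\]
Choose $j$ with $2Z\theta^j\le t_0$, apply this $j$ times, and use (\ref{near}) with $q=jm$. For large $N$ we obtain $\max_{[0,2Z]}|g|\cleq\varepsilon_N$. Since $f^0_{1+s}=\E_{12}^{-1}g$, it follows that $\max_{[0,Y]}|f|\cleq\varepsilon_N$.

For the last assertion of the theorem, note that (\ref{jets}) holds for any two smooth twists. Equal data therefore give equal Taylor series at $0$. After changing the sign of both twists if necessary, the set $\mathcal B=\{\beta,\bt\}$ satisfies our hypotheses for some $m$ and $K$. \qed

\section{Proof of Theorem \ref{thm:trace}}

By Lemma \ref{lem:time}, the given entries of $R$ and $\tilde R$ agree identically. Let $m$ be the order of vanishing of $\beta$ at $0$. We will show in turn that, up to the sign, the twists have the same Taylor series at $0$, agree near $0$, and agree on $[0,L]$.

To use Lemma \ref{lem:waves} we extend the twists from $[0,L]$ to functions in $C_c^\infty(\R)$. This changes $R$ and $\tilde R$ only for $t\ge2L$, and we keep the same notation.

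\subsection{The Taylor series}

Let $R(z,\ka)=ba^{-1}$, computed from a basis of outgoing solutions. By (\ref{ode}),
\begin{align*}
((1+s)\ka-\pa_z)\,r_{12}&=\beta\,\big(\nu+\mu(r_{11}-r_{22})-\nu(r_{11}r_{22}+r_{12}^2)\big),\\
(2\ka-\pa_z)\,r_{11}&=-2\beta r_{12}(\mu+\nu r_{11}),\\
(2s\ka-\pa_z)\,r_{22}&=2\beta r_{12}(\mu-\nu r_{22}).
\end{align*}
Invert the left sides by geometric series. At $z=0$, the symbols become power series, independent of $\beta$, in the variables $x_q=\beta^{(q)}(0)\ka^{-q-1}$. The linear part of $r_{12}$ is $\nu\sum_q(1+s)^{-q-1}x_q$. The series for $r_{11}$ and $r_{22}$ have no linear part, and in their quadratic parts every product $x_qx_{q'}$ has a nonzero coefficient, negative for $r_{11}$ and positive for $r_{22}$. Thus the symbols of $r_{12},r_{11},r_{22}$ begin with nonzero multiples of
\begin{equation}\label{lead}
\beta^{(m)}(0)\ka^{-m-1},\qquad\beta^{(m)}(0)^2\ka^{-2m-2},\qquad\beta^{(m)}(0)^2\ka^{-2m-2}.
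\end{equation}

If $f$ vanishes to finite order $n$ at $0$, the symbol of $D_{12}$ begins with a nonzero multiple of $\ka^{-n-1}$. So $D_{12}=0$ implies that $f$ is flat at $0$.

If $D_{jj}=0$, then (\ref{lead}) shows that $\bt$ also vanishes to order $m$, with $\bt^{(m)}(0)=\pm\beta^{(m)}(0)$. Replacing $\bt$ by $-\bt$ if necessary, we may assume the sign is $+$. If $f$ vanished to finite order $n>m$, the symbol of $D_{jj}$ would begin with a nonzero multiple of $\beta^{(m)}(0)f^{(n)}(0)\ka^{-m-n-2}$. So $f$ is flat at $0$ in this case too.

\subsection{Uniqueness near the entrance}

Write $\varphi\equiv\psi$ if $\ord(\varphi-\psi)>0$. We claim that in all three cases
\begin{equation}\label{rel}
D_{11}\equiv\gamma_1D_{12}+\gamma_2D_{22},\qquad\gamma_1,\gamma_2\in\cS,\quad\gamma_1=O(\ka^{-m-1}).
\end{equation}
This is trivial if $D_{11}=0$. In the other cases we apply Theorem \ref{thm:identity} to the twists extended by zero, both of whose supports begin at $0$.

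If $D_{12}=0$, then (\ref{identity}) gives $r_{12}/\det R\equiv r_{12}/\det\tilde R$. As $r_{12}$ and the two determinants have order zero, $\det R\equiv\det\tilde R$. That is,
\[
r_{22}D_{11}+\tilde r_{11}D_{22}\equiv0 .
\]
By (\ref{lead}), we may take $\gamma_1=0$ and $\gamma_2=-\tilde r_{11}/r_{22}$.

If $D_{22}=0$, then (\ref{identity}) gives $r_{11}/\det R\equiv\tilde r_{11}/\det\tilde R$. Hence $r_{11}\tilde r_{12}^2\equiv\tilde r_{11}r_{12}^2$, that is,
\[
r_{12}^2D_{11}\equiv r_{11}(r_{12}+\tilde r_{12})D_{12}.
\]
By (\ref{lead}), we may take $\gamma_1=r_{11}(r_{12}+\tilde r_{12})/r_{12}^2$ and $\gamma_2=0$. This proves the claim.

Substitute $D=\alpha^{-T}E\tilde\alpha^{-1}$ in (\ref{rel}). The off-diagonal entries of $\alpha^{-1}$ and $\tilde\alpha^{-1}$ are $O(\ka^{-m-1})$, and the resulting coefficient of $E_{11}$ is invertible in $\cS$. So, for small $t$,
\[
\E_{11}f_2=\gamma_{12}\E_{12}f_{1+s}+\gamma_{21}\E_{21}f_{1+s}+\gamma_{22}\E_{22}f_{2s},
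\]
with $\gamma_{ij}\in\cS$ and $\gamma_{12},\gamma_{21}=O(\ka^{-m-1})$. All four operators here belong to $\V^1_m$, since $\V^{m+1}_0\subset\V^1_m$. The leading constant of $\E_{11}$ is not zero, by Lemma \ref{lem:waves}(b). Finally, $f_{1+s}$ and $f_{2s}$ are multiples of $\T_{2/(1+s)}f_2$ and $\T_{1/s}f_2$, which are retarded. By Lemma \ref{lem:flat}, $f=0$ near $0$.

\subsection{Uniqueness on the whole fiber}

Suppose $f$ does not vanish identically on $[0,L]$, and let $z_0=\min\supp f$. Then $0<z_0<L$, and $f$ is flat at $z_0$. The given entry $D_{ij}$ vanishes for $t<2L$. By (\ref{E}), the entries $E_{12},E_{21},E_{22}$ vanish for $t<(1+s)z_0$.

In the identity $D=\alpha^{-T}E\tilde\alpha^{-1}$, the coefficient of $E_{11}$ in $D_{ij}$ is $(\alpha^{-1})_{1i}(\tilde\alpha^{-1})_{1j}$. By Lemma \ref{lem:waves}(a), this is a power of $\ka^{-1}$ times an invertible element of $\cS$. Therefore
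\[
\E_{11}f_2=0\qquad\text{for }t<\min\big(2L,(1+s)z_0\big),
\]
and this bound exceeds $2z_0$.

The twists have the same Taylor series at $z_0$, and by hypothesis they vanish there to a finite order $m'$. Move the origin of $t$ to $2z_0$. Then $f_2$ is flat, and $\E_{11}\in\V^1_{m'}$ has a nonzero leading constant by Lemma \ref{lem:waves}(b). Lemma \ref{lem:flat} shows that $f$ vanishes near $z_0$, which contradicts the choice of $z_0$. \qed

\end{document}
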